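\documentclass[11pt,reqno]{amsart}
\usepackage[left=33mm,right=33mm,top=30mm,bottom=32mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{THEalpha}{Theorem}
\renewcommand{\theTHEalpha}{\Alph{THEalpha}}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\wtM}{\widetilde{\mathfrak{M}}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\dist}{\operatorname{dist}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title[A short proof of a selection principle]{A short proof of the selection principle for discounted Hamilton-Jacobi equations with a small potential}
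\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Q.~Chen's selection theorem for the equation
\[
H(x,d_xu_\lam,\lam u_\lam(x))+\lam V(x,\lam)=c \quad\text{in $M$},
\]
where $M$ is a closed manifold and $H$ is continuous, convex and superlinear in the momentum, and increasing in its last variable. The theorem states that $u_\lam$ converges as $\lam\to0$ and identifies the limit through Mather measures. The main step of our proof consists of one test function and one application of the Hahn--Banach theorem. It needs neither calibrated curves nor an approximating family of measures. We also show that convergence can fail when the $u$-derivative of the Lagrangian, which enters the statement of the theorem, does not exist.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. This paper concerns the viscosity solutions of
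\begin{equation}\label{intro1}
H(x,d_xu_\lam,\lam u_\lam(x))+\lam V(x,\lam)=c \quad\text{in $M$}
\end{equation}
for small $\lam>0$. The continuous Hamiltonian $H(x,p,u)$ is convex and superlinear in $p$ and strictly increasing in $u$, the potentials $V(\cdot,\lam)$ have a uniform limit as $\lam\to0$, and $c$ is the critical value of $H(\cdot,\cdot,0)$. At $\lam=0$ one finds the critical equation
\begin{equation}\label{intro2}
H(x,d_xu,0)=c\quad\text{in $M$},
\end{equation}
which may have many solutions, even modulo constants.

The selection problem asks \emph{whether the whole family $u_\lam$ converges, and to which solution of \eqref{intro2}}. Chen \cite{Chen} answered both questions: the limit exists, and it is the largest subsolution of \eqref{intro2} that obeys one linear inequality for each Mather measure.

We first recall how results of this kind have been proved. For $V\equiv0$ this is the vanishing discount problem, which originates with Lions, Papanicolaou and Varadhan \cite{LPV}. That Mather measures constrain the possible limits was observed in \cite{Gomes,IS}. The hard part is to show that these constraints determine the limit, and for this one has to produce a suitable Mather measure. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} obtained it as a limit of exponentially weighted averages along calibrated curves. Their construction was extended to nonlinear discounts, see \cite{WYZ,CFZZ}, and it is the one used in \cite{Chen}. The approximating measures can also be built by the nonlinear adjoint method \cite{MT}, which Chen and Zhu \cite{CZ} applied to a viscous version of \eqref{intro1}, or by a minimax theorem for the discounted equation, as in Ishii, Mitake and Tran \cite{IMT}.

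The shortest earlier argument that we know is the recent one of Ni and Zavidovique \cite{NZ}, written for $V\equiv 0$ and a wider class of discount terms. It removes the exponential weights. It still needs backward calibrated curves, a uniform bound on their speed, a stopping time that may be finite or infinite, and a proof that the averages along the stopped curves accumulate on Mather measures.

The present paper has two aims.
\begin{enumerate}
\item[\bf(I)] We prove Chen's theorem (Theorems \ref{thmA} and \ref{thmB}) without any of these constructions. Given a subsolution $w$ of \eqref{intro2}, we touch $u_\lam$ from below with a smoothing of
\[
(1-\lam T)\,w+\lam\phi,
\]
where $\phi\in C^1(M)$ and $T\geq0$ are arbitrary. In the limit this gives a family of inequalities that do not contain $\lam$, and the Hahn--Banach theorem turns them into the required measure. It is closed because $\phi$ is arbitrary, and minimizing because $T$ is arbitrary.

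\item[\bf(II)] We clarify the role of the derivative $\partial L/\partial u$ of the Lagrangian, which the theorem integrates against Mather measures. Our proof only needs it to exist almost everywhere for these measures. Example \ref{ex} shows that otherwise $u_\lam$ may diverge.
\end{enumerate}

Several ingredients come from earlier work. The barriers in Section \ref{sec_est} are those of \cite{Chen}, and Lemma \ref{lem_upper} is a variant of the argument in \cite{Gomes,IS,DFIZ,Chen}. The use of convex duality to produce Mather measures is well established, see \cite{Gomes,IMT}. Our test function is in the spirit of Evans' perturbed test functions \cite{Evans}. It is also related to the barriers built from pairs of subsolutions by Cannarsa, Gaubert, Mendico and Quincampoix \cite{CGMQ}, who study the limit of $\lam u_\lam$ for non-coercive problems. What we add is the free parameter $T$, together with the use of duality after the limit $\lam\to0$ rather than before it.

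\section{Main results}\label{sec_main}

\subsection{Hypotheses}
As in \cite{Chen}, $H:T^*M\times\R\to\R$ is continuous and has the following properties.
\begin{itemize}
\item[\bf(H1)] (Convexity) $p\mapsto H(x,p,u)$ is convex.
\item[\bf(H2)] (Superlinearity) For each $u$, $H(x,p,u)/\|p\|_x\to+\infty$ as $\|p\|_x\to+\infty$.
\item[\bf(H3)] (Monotonicity) $u\mapsto H(x,p,u)$ is strictly increasing.
\item[\bf(H4)] ($u$-derivative at $0$) $a(x,p):=\frac{\partial H}{\partial u}(x,p,0)$ exists and is positive, and
\[
H(x,p,u)=H(x,p,0)+a(x,p)\,u+o(|u|)\quad\text{as $u\to0$},
\]
uniformly on compact subsets of $T^*M$.
\end{itemize}
The function $a$ is continuous, being a locally uniform limit of difference quotients. We write $H^0=H(\cdot,\cdot,0)$ and denote its critical value by $c(H^0)$. Solutions, subsolutions and supersolutions are always continuous and meant in the viscosity sense.

\subsection{The Lagrangian}
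Let
\begin{equation}\label{defL}
L(x,v,u)=\max_{p\in T_x^*M}\big(p(v)-H(x,p,u)\big),\qquad L^0=L(\cdot,\cdot,0),
\end{equation}
and let $\wtM(L^0)$ be the set of Mather measures of $L^0$ (Definition \ref{def_Mather}). The selection principle is expressed by integrals of
\[
\ell(x,v):=\frac{\partial L}{\partial u}(x,v,0)
\]
against these measures. Its statement therefore presupposes that
\begin{itemize}
\item[\bf(L)] $\ell$ exists $\tmu$-almost everywhere, for every $\tmu\in\wtM(L^0)$.
\end{itemize}

We call $(x,p,v)$ a \emph{conjugate triple} if $p(v)=H^0(x,p)+L^0(x,v)$. Every $(x,v)$ is part of such a triple: take a maximizer $p$ in \eqref{defL}. So is every $(x,p)$: take a subgradient $v$ of $H^0(x,\cdot)$ at $p$. For a conjugate triple, the function $u\mapsto L(x,v,u)+H(x,p,u)$ attains its minimum $p(v)$ at $u=0$. Hence
\begin{equation}\label{envelope}
\ell(x,v)=-a(x,p)\quad\text{if $(x,p,v)$ is conjugate and $\ell(x,v)$ exists.}
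\end{equation}
In particular $\ell$ is negative and, by {\bf(H2)}, locally bounded. Mather measures have compact support, so under {\bf(L)} the integrals below are finite and $\int\ell\,d\tmu<0$.

\subsection{The convergence result}
Let $V(\cdot,\lam)\in C(M)$ for $\lam\geq0$. We consider
\begin{equation}\label{P}\tag{P$_\lam$}
H(x,d_xu_\lam,\lam u_\lam(x))+\lam V(x,\lam)=c(H^0)\quad\text{in $M$}
\end{equation}
and the critical equation
\begin{equation}\label{E}\tag{E}
H^0(x,d_xu)=c(H^0)\quad\text{in $M$}.
\end{equation}

\begin{THEalpha}[Chen \cite{Chen}]\label{thmA}
Assume {\bf(H1)}--{\bf(H4)}, with $\ell$ defined as in {\bf(L)}, and let $V(\cdot,\lam)\to V(\cdot,0)$ uniformly as $\lam\to0$. There is $\lam_0>0$ such that \eqref{P} has exactly one solution $u_\lam$ for each $\lam\in(0,\lam_0]$. As $\lam\to0$, the functions $u_\lam$ converge uniformly to a solution $u_0$ of \eqref{E}. This limit is the largest subsolution $w$ of \eqref{E} satisfying
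\begin{equation}\label{constraint}
\int_{TM}\big[w(x)\,\ell(x,v)-V(x,0)\big]\,d\tmu(x,v)\geq0\quad\text{for all $\tmu\in\wtM(L^0)$}.
\end{equation}
\end{THEalpha}

\begin{Rem}
Condition {\bf(L)} is weaker than what is used in \cite{Chen}. There, the existence of $\ell$ at every point, with a locally uniform remainder, is listed among the properties of $L$ and presented as a consequence of {\bf(H1)}--{\bf(H4)}. That implication is correct when $H^0$ is strictly convex in $p$, or when $a$ does not depend on $p$. It is not correct in general, and Example \ref{ex} shows that {\bf(H1)}--{\bf(H4)} alone do not even imply convergence. So {\bf(L)} cannot be omitted.
\end{Rem}

The same two lemmas that prove Theorem \ref{thmA} also give Chen's formula for the limit in terms of the Peierls barrier $h$ of $L^0$ (Definition \ref{def_h}).

\begin{THEalpha}[Chen \cite{Chen}]\label{thmB}
In the setting of Theorem \ref{thmA}, for every $x\in M$,
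\[
u_0(x)=\min_{\tmu\in\wtM(L^0)}\frac{\int_{TM}\big[h(y,x)\,\ell(y,v)+V(y,0)\big]\,d\tmu(y,v)}{\int_{TM}\ell(y,v)\,d\tmu(y,v)}.
\]
\end{THEalpha}

Subtracting a constant from $H$ changes none of $u_\lam$, $\ell$, $h$, $\wtM(L^0)$. \emph{From now on we assume $c(H^0)=0$.}

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec_est} constructs the solutions $u_\lam$ and bounds them. Theorem \ref{thmA} is proved in Section \ref{sec_asymp}. Section \ref{sec_formula} proves Theorem \ref{thmB} and ends with the example. The Appendix states the classical facts that we use; none of them concerns a selection problem.

\section{Uniform estimates for the perturbed equation}\label{sec_est}

Condition {\bf(L)} is not used in this section. By {\bf(H4)} and the convergence of $V(\cdot,\lam)$,
\begin{equation}\label{expansion}
H(x,p,\lam r)+\lam V(x,\lam)=H^0(x,p)+\lam\big[a(x,p)\,r+V(x,0)\big]+o(\lam)
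\end{equation}
as $\lam\to0$, uniformly for $x\in M$ and bounded $\|p\|_x$ and $|r|$. By {\bf(H2)} and {\bf(H3)} we can fix $R>0$ such that
\begin{equation}\label{defR}
H(x,p,u)\leq2\ \text{ and }\ u\geq-1\quad\Longrightarrow\quad\|p\|_x\leq R.
\end{equation}

\begin{Pro}\label{pro_est}
There is $\lam_0\in(0,1]$ such that \eqref{P} has a unique solution $u_\lam$ for $0<\lam\leq\lam_0$. These solutions are uniformly bounded and $R$-Lipschitz.
\end{Pro}

\begin{proof}
Let $\hat u$ be a solution of \eqref{E}; it is $R$-Lipschitz by Proposition \ref{pro_sub}. Since $a$ is continuous and positive, there is a constant $C$ such that
\[
\pm\big[a(x,p)(\hat u(x)\pm C)+V(x,0)\big]\geq1\quad\text{whenever $\|p\|_x\leq R$}.
\]
By \eqref{expansion}, $\hat u-C$ is a subsolution and $\hat u+C$ is a supersolution of \eqref{P} for all small $\lam$. Proposition \ref{pro_Perron} gives a unique solution $u_\lam$, and $|u_\lam-\hat u|\leq C$. Take $\lam_0$ so small that also $\lam|u_\lam|\leq1$ and $\lam|V(\cdot,\lam)|\leq1$ for $\lam\leq\lam_0$. The Lipschitz bound then follows from \eqref{defR} and Proposition \ref{pro_sub}(ii), applied to the Hamiltonian $H(x,p,\lam u_\lam(x))+\lam V(x,\lam)$.
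\end{proof}

\section{Asymptotic behavior as \texorpdfstring{$\lam\to0$}{lambda tends to 0}}\label{sec_asymp}

By the Ascoli--Arzel\`a theorem, the family $(u_\lam)$ is relatively compact in $C(M)$. Fix a sequence $\lam_k\to0$ along which $u_{\lam_k}$ converges uniformly to some function $u$. By stability of viscosity solutions, $u$ solves \eqref{E}. In the next two lemmas, $\lam$ tends to $0$ along this sequence.

\subsection{Asymptotic analysis}
We start with the easy half.

\begin{Lem}\label{lem_upper}
The function $u$ satisfies \eqref{constraint}.
\end{Lem}

\begin{proof}
Proposition \ref{pro_sub}(iii) provides smooth functions $\phi_\lam$ with
\[
H(x,d_x\phi_\lam,\lam u_\lam(x))+\lam V(x,\lam)\leq\lam^2\quad\text{on $M$},
\]
and $\|d_x\phi_\lam\|_x\leq R$ by \eqref{defR}. Let $\tmu\in\wtM(L^0)$. The functions
$g_\lam(x,v)=\lam^{-1}\big[d_x\phi_\lam(v)-L^0(x,v)\big]$
have $\tmu$-integral zero. They are uniformly bounded above, by \eqref{expansion} and the inequality $g_\lam\leq\lam^{-1}H^0(x,d_x\phi_\lam)$. Moreover, by \eqref{defL},
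\[
g_\lam(x,v)\leq\frac{L(x,v,\lam u_\lam(x))-L(x,v,0)}{\lam}-V(x,\lam)+\lam .
\]
The right-hand side tends to $u(x)\ell(x,v)-V(x,0)$ wherever $\ell$ exists. Fatou's lemma gives
$0\leq\int\limsup g_\lam\,d\tmu\leq\int[u\,\ell-V(\cdot,0)]\,d\tmu$.
\end{proof}

The next lemma is the main step.

\begin{Lem}\label{lem_lower}
Let $w$ be a subsolution of \eqref{E} with $\max_M(w-u)=0$. Then there is $\tmu\in\wtM(L^0)$ such that
\[
\int_{TM}\big[w(x)\,\ell(x,v)-V(x,0)\big]\,d\tmu(x,v)\leq0 .
\]
\end{Lem}

\begin{proof}
Let $\Gamma$ be the set of conjugate triples $(x,p,v)$ with $\|p\|_x\leq R+1$. It is compact, because $L^0$ is continuous and superlinear. For $\phi\in C^1(M)$ and $T\geq0$, define $f_{\phi,T}\in C(\Gamma)$ by
\[
f_{\phi,T}(x,p,v)=a(x,p)\,w(x)+V(x,0)+d_x\phi(v)-T\,L^0(x,v).
\]

\textbf{a) We have $\max_\Gamma f_{\phi,T}\geq0$.}
By Proposition \ref{pro_sub}(iii), choose smooth $w_\lam$ with $\|w_\lam-w\|_\infty\leq\lam^2$ and $H^0(x,d_xw_\lam)\leq\lam^2$, and set
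\[
\psi_\lam=(1-\lam T)\,w_\lam+\lam\phi .
\]
Let $x=x_\lam$ be a maximum point of $\psi_\lam-u_\lam$, let $p=d_x\psi_\lam$, and choose $v$ so that $(x,p,v)$ is conjugate. For small $\lam$ we have $\lam T\leq1$, and $(x,p,v)\in\Gamma$ by \eqref{defR}. Since $\psi_\lam\to w$ and $u_\lam\to u$ uniformly, the maximum value tends to $0$, so $u_\lam(x)=w(x)+o(1)$. As $u_\lam$ is a supersolution of \eqref{P}, the expansion \eqref{expansion} yields
\[
0\leq H^0(x,p)+\lam\big[a(x,p)\,w(x)+V(x,0)\big]+o(\lam).
\]
On the other hand, $d_xw_\lam(v)-L^0(x,v)\leq H^0(x,d_xw_\lam)\leq\lam^2$, and therefore
\begin{align*}
H^0(x,p)=p(v)-L^0(x,v)
&=(1-\lam T)\big[d_xw_\lam(v)-L^0(x,v)\big]+\lam\big[d_x\phi(v)-TL^0(x,v)\big]\\
&\leq\lam^2+\lam\big[d_x\phi(v)-TL^0(x,v)\big].
\end{align*}
Together these give $0\leq\lam\max_\Gamma f_{\phi,T}+o(\lam)$, which proves a).

\textbf{b) Separation.}
The functions $f_{\phi,T}$ form a convex subset of $C(\Gamma)$. By a), it is disjoint from the open convex cone of strictly negative functions. By the Hahn--Banach and Riesz theorems there is a nonzero signed measure $\nu$ on $\Gamma$ with $\int g\,d\nu\leq\int f_{\phi,T}\,d\nu$ for all $g<0$ and all $\phi,T$. Scaling $g$ shows that $\nu\geq0$ and that
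\begin{equation}\label{separation}
\int_\Gamma f_{\phi,T}\,d\nu\geq0\quad\text{for all $\phi\in C^1(M)$ and $T\geq0$}.
\end{equation}
Normalize $\nu$ to have mass one, and let $\tmu$ be its image under $(x,p,v)\mapsto(x,v)$. Replacing $\phi$ by $s\phi$ in \eqref{separation} and letting $s\to\pm\infty$, we see that $\tmu$ is closed. Letting $T\to+\infty$, we get $\int L^0\,d\tmu\leq0$. Thus $\tmu$ is a Mather measure, by Proposition \ref{pro_closed}. Finally, $a(x,p)=-\ell(x,v)$ holds $\nu$-almost everywhere by {\bf(L)} and \eqref{envelope}. So \eqref{separation} with $\phi=0$ and $T=0$ is the asserted inequality.
\end{proof}

\subsection{Proof of the convergence result}

\begin{proof}[Proof of Theorem \ref{thmA}]
Existence and uniqueness are in Proposition \ref{pro_est}. Let $w$ be a subsolution of \eqref{E} satisfying \eqref{constraint}, and put $m=\max_M(w-u)$. Lemma \ref{lem_lower}, applied to $w-m$, gives a Mather measure $\tmu$ with
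\[
0\leq\int_{TM}\big[w\,\ell-V(\cdot,0)\big]\,d\tmu\leq m\int_{TM}\ell\,d\tmu .
\]
Since $\ell<0$, we get $m\leq0$, that is, $w\leq u$. By Lemma \ref{lem_upper}, $u$ itself satisfies \eqref{constraint}, so it is the largest subsolution that does. This description does not depend on the sequence $(\lam_k)$. Hence the whole family converges to $u_0:=u$.
\end{proof}

\section{The formula for the limit solution}\label{sec_formula}

As in \cite{DFIZ,Chen}, the formula comes from the subsolutions $-h(\cdot,x)$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $x\in M$ and let $w=u_0(x)-h(\cdot,x)$. By Proposition \ref{pro_h}, $w$ is a subsolution of \eqref{E} and $\max_M(w-u_0)=0$. In particular $w\,\ell\geq u_0\,\ell$, so Lemma \ref{lem_upper} gives
\[
\int_{TM}\Big[\big(u_0(x)-h(y,x)\big)\,\ell(y,v)-V(y,0)\Big]\,d\tmu(y,v)\geq0\quad\text{for all $\tmu\in\wtM(L^0)$}.
\]
By Lemma \ref{lem_lower}, equality holds for some $\tmu$. Dividing by $\int\ell\,d\tmu<0$ gives the formula.
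\end{proof}

Both theorems are now proved. We end with the example showing that {\bf(L)} is needed.

\begin{Ex}[Divergence when $\ell$ does not exist]\label{ex}
Let $M=\R/2\pi\Z$ and $V\equiv-1$. Let $W(x)$ be the distance from $x$ to the set $\{0\}\cup\{2^{-k}:k\geq1\}$, let $G(p)=\max\{|p|-1,0\}^2$, and put
\[
H(x,p,u)=G(p)+p\sin x-W(x)+(e^u-1)\big(G(p)+2-p\cos x\big).
\]
This is $e^uG(p)$ plus an affine function of $p$, and $G(p)+2-|p|\geq\frac34$. So {\bf(H1)}--{\bf(H4)} hold. Since $H^0(x,0)\leq0\leq H^0(0,p)$, we have $c(H^0)=0$, and \eqref{P} reads $H(x,u_\lam',\lam u_\lam)=\lam$. The Dirac mass at $(0,0)$ is a Mather measure. The triples $(0,p,0)$ with $|p|\leq1$ are all conjugate, and $a(0,p)=2-p$ for them. By \eqref{envelope}, $\ell(0,0)$ does not exist.

We show that $u_\lam(0)$ has no limit. For small $\theta>0$ and $r_\theta=\log(1+\tan\theta)$,
\[
H(x,p,r_\theta)=e^{r_\theta}G(p)+p\,\frac{\sin(x-\theta)}{\cos\theta}+2\tan\theta-W(x).
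\]
\begin{itemize}
\item Take $\theta=2^{-k}$ and $\lam=2\tan\theta$. Then $H(\theta,p,r_\theta)\geq\lam$ for every $p$. Approaching $\theta$ by points where $u_\lam$ is differentiable, we find $p$ with $H(\theta,p,\lam u_\lam(\theta))=\lam$. By {\bf(H3)}, $u_\lam(\theta)\leq r_\theta/\lam\leq\frac12$.

\item Take $\theta=3\cdot2^{-k}$ with $k$ large, so that $W(\theta)=\theta/3$, and $\lam=2\tan\theta-\theta/6$. Then
\[
|\sin(x-\theta)|+W(x)\geq\theta/6\quad\text{for all $x$}.
\]
Indeed, if $\dist(x,\theta)\leq\pi/2$ the left-hand side is at least $\frac12(\dist(x,\theta)+W(x))\geq\frac12W(\theta)$, and otherwise $W(x)\geq1$. Hence $\psi=r_\theta/\lam-\dist(\cdot,\theta)$ satisfies $H(x,\psi',\lam\psi)\leq H(x,\psi',r_\theta)\leq\lam$ almost everywhere, so it is a subsolution of \eqref{P}. By comparison $u_\lam(\theta)\geq r_\theta/\lam$, and this bound tends to $\frac6{11}$.
\end{itemize}
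Since the $u_\lam$ are equi-Lipschitz by Proposition \ref{pro_est}, we conclude that
\[
\liminf_{\lam\to0}u_\lam(0)\leq\tfrac12<\tfrac6{11}\leq\limsup_{\lam\to0}u_\lam(0).
\]
\end{Ex}

\appendix
\section{Viscosity solutions and weak KAM theory}

We collect here the classical results used above. The first is the comparison principle combined with Perron's method; see \cite{Barles,Ishii} and \cite[Theorem 3.2]{CCIZ}.

\begin{Pro}\label{pro_Perron}
Let $F\in C(T^*M\times\R)$ satisfy {\bf(H1)}--{\bf(H3)}. If $w_-$ is a subsolution and $w_+$ is a supersolution of $F(x,d_xu,u)=0$ in $M$, then $w_-\leq w_+$, and the equation has a solution between $w_-$ and $w_+$.
\end{Pro}

In what follows, $\fH\in C(T^*M)$ is convex and superlinear in $p$. Its Lagrangian $\fL$ is then continuous, convex and superlinear in $v$. Its critical value is
\[
c(\fH)=\inf_{\phi\in C^1(M)}\max_{x\in M}\fH(x,d_x\phi).
\]
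For the next statement see \cite{LPV,Fathi}; part (iii) is obtained by mollification and Jensen's inequality.

\begin{Pro}\label{pro_sub}\
\begin{enumerate}
\item[(i)] The equation $\fH(x,d_xu)=c(\fH)$ has a solution.
\item[(ii)] A function $w\in C(M)$ is a subsolution of $\fH(x,d_xw)=c$ if and only if it is Lipschitz and $\fH(x,d_xw)\leq c$ almost everywhere. Its Lipschitz constant is then at most $\sup\{\|p\|_x:\fH(x,p)\leq c\}$.
\item[(iii)] For such $w$ and any $\delta>0$, there is $w_\delta\in C^\infty(M)$ with $\|w_\delta-w\|_\infty\leq\delta$ and $\fH(x,d_xw_\delta)\leq c+\delta$ on $M$.
\end{enumerate}
\end{Pro}

\begin{defn}[Mather measure]\label{def_Mather}
A Borel probability measure $\tmu$ on $TM$ is \emph{closed} if $\int\|v\|_x\,d\tmu<\infty$ and $\int d_x\phi(v)\,d\tmu=0$ for all $\phi\in C^1(M)$. It is a \emph{Mather measure} of $\fL$ if, in addition, $\int\fL\,d\tmu=-c(\fH)$.
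\end{defn}

\begin{Pro}\label{pro_closed}
Every closed measure satisfies $\int\fL\,d\tmu\geq-c(\fH)$. Mather measures have compact support.
\end{Pro}

\begin{proof}
Apply Proposition \ref{pro_sub}(iii) to a critical solution, with $\delta\leq1$. The function $\fL(x,v)+c(\fH)+\delta-d_xw_\delta(v)$ is nonnegative, and it is at least $1$ outside a compact set $K$ independent of $\delta$. Hence $\tmu(TM\setminus K)\leq\int\fL\,d\tmu+c(\fH)+\delta$ for closed $\tmu$. Let $\delta\to0$.
\end{proof}

The remaining notions are needed only for Theorem \ref{thmB}.

\begin{defn}[Peierls barrier]\label{def_h}
Let $h_t(y,x)$ be the infimum of $\int_0^t\fL(\gamma,\dot\gamma)\,ds$ over absolutely continuous curves $\gamma:[0,t]\to M$ from $y$ to $x$. The \emph{Peierls barrier} is
$h(y,x)=\liminf_{t\to+\infty}\,[h_t(y,x)+c(\fH)t]$.
\end{defn}

Its basic properties can be found in \cite{Contreras,FS,Fathi}.

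\begin{Pro}\label{pro_h}
The function $h$ is finite and Lipschitz. For each $x\in M$, the function $-h(\cdot,x)$ is a subsolution of $\fH(y,d_yu)=c(\fH)$, and every solution $u$ of this equation satisfies
$u(x)=\min_{y\in M}\,[u(y)+h(y,x)]$.
\end{Pro}

\begin{thebibliography}{99}

\bibitem{Barles} G.~Barles, \emph{Solutions de viscosit\'e des \'equations de Hamilton-Jacobi}, Springer, Paris, 1994.

\bibitem{CGMQ} P.~Cannarsa, S.~Gaubert, C.~Mendico and M.~Quincampoix, \emph{Analysis of the vanishing discount limit for optimal control problems in continuous and discrete time}, arXiv:2306.07234.

\bibitem{Chen} Q.~Chen, \emph{The selection problem for a new class of perturbations of Hamilton-Jacobi equations and its applications}, arXiv:2412.20958.

\bibitem{CCIZ} Q.~Chen, W.~Cheng, H.~Ishii and K.~Zhao, \emph{Vanishing contact structure problem and convergence of the viscosity solutions}, Comm. Partial Differential Equations \textbf{44} (2019), 801--836.

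\bibitem{CFZZ} Q.~Chen, A.~Fathi, M.~Zavidovique and J.~Zhang, \emph{Convergence of the solutions of the nonlinear discounted Hamilton--Jacobi equation: the central role of Mather measures}, J. Math. Pures Appl. \textbf{181} (2024), 22--57.

\bibitem{CZ} Q.~Chen and Z.-X.~Zhu, \emph{A new selection problem for degenerate viscous Hamilton--Jacobi equations}, arXiv:2605.12996.

\bibitem{Contreras} G.~Contreras, \emph{Action potential and weak KAM solutions}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 427--458.

\bibitem{DFIZ} A.~Davini, A.~Fathi, R.~Iturriaga and M.~Zavidovique, \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation}, Invent. Math. \textbf{206} (2016), 29--55.

\bibitem{Evans} L.~C.~Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

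\bibitem{Fathi} A.~Fathi, \emph{Weak KAM from a PDE point of view: viscosity solutions of the Hamilton--Jacobi equation and Aubry set}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{142} (2012), 1193--1236.

\bibitem{FS} A.~Fathi and A.~Siconolfi, \emph{PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians}, Calc. Var. Partial Differential Equations \textbf{22} (2005), 185--228.

\bibitem{Gomes} D.~A.~Gomes, \emph{Generalized Mather problem and selection principles for viscosity solutions and Mather measures}, Adv. Calc. Var. \textbf{1} (2008), 291--307.

\bibitem{Ishii} H.~Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. \textbf{55} (1987), 369--384.

\bibitem{IMT} H.~Ishii, H.~Mitake and H.~V.~Tran, \emph{The vanishing discount problem and viscosity Mather measures. Part 1: the problem on a torus}, J. Math. Pures Appl. \textbf{108} (2017), 125--149.

\bibitem{IS} R.~Iturriaga and H.~S\'anchez-Morgado, \emph{Limit of the infinite horizon discounted Hamilton--Jacobi equation}, Discrete Contin. Dyn. Syst. Ser. B \textbf{15} (2011), 623--635.

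\bibitem{LPV} P.-L.~Lions, G.~Papanicolaou and S.~R.~S.~Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{MT} H.~Mitake and H.~V.~Tran, \emph{Selection problems for a discount degenerate viscous Hamilton--Jacobi equation}, Adv. Math. \textbf{306} (2017), 684--703.

\bibitem{NZ} P.~Ni and M.~Zavidovique, \emph{Nonlinear selection in vanishing discount problems for Hamilton--Jacobi equations}, arXiv:2611.15399.

\bibitem{WYZ} Y.-N.~Wang, J.~Yan and J.~Zhang, \emph{Convergence of viscosity solutions of generalized contact Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 885--902.

\end{thebibliography}

\end{document}
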